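\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Supersymmetry and Payne's Inequality]{Supersymmetry and Payne's
Inequality for Buckling Eigenvalues in Dimensions Three and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
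Payne's conjecture asserts that the Dirichlet eigenvalues $\lambda_k$ and the
buckling eigenvalues $\Lambda_k$ of a bounded domain satisfy
\[
\lambda_{k+1} \leq \Lambda_k, \quad k \in \bbN.
\]
Levitin and Polterovich recently proved this in the plane for odd $k$, by an
argument which has no scalar first-order counterpart in $\bbR^d$, $d \geq 3$.

Using supersymmetric square roots of the Laplacian, we prove the inequality for
all odd $k$ on every bounded open set in $\bbR^3$ with an orientation-reversing
symmetry, and on every centrally symmetric bounded open set in $\bbR^d$. We
prove it for all $k$, odd and even, on circular domains in $\bbC^n$, on domains
of multiple revolution, and on oblate bodies of revolution; the last class
contains oblate spheroids, symmetric lenses, and solid tori. No boundary
regularity is required. The conjecture for general domains is not settled here.
\end{abstract}

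\maketitle

\section{Introduction} \label{s1}

In 1955, Payne \cite{Pa55} compared the eigenvalues
$\lambda_1 \leq \lambda_2 \leq \cdots$ of a fixed membrane,
\begin{equation}
-\Delta f = \lambda f \, \text{ in } \, \Omega, \quad f \in H_0^1(\Omega),
\label{1.1}
\end{equation}
with the buckling eigenvalues $\Lambda_1 \leq \Lambda_2 \leq \cdots$ of a
clamped plate of the same shape,
\begin{equation}
\Delta^2 u = - \Lambda \Delta u \, \text{ in } \, \Omega, \quad
u \in H_0^2(\Omega).  \label{1.2}
\end{equation}
For bounded planar domains he conjectured that
\begin{equation}
\lambda_{k+1} \leq \Lambda_k  \label{1.3}
\end{equation}
for every $k \in \bbN$. The same question makes sense in $\bbR^d$ for each
$d \geq 2$. Equality holds in \eqref{1.3} for the union of $k$ disjoint balls
of equal radius.

Levitin and Polterovich \cite{LP26} proved \eqref{1.3} for $d=2$ and odd $k$.
Their proof uses the factorization
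\begin{equation}
-\Delta = T^* T, \quad T = \partial_1 + i \partial_2,  \label{1.4}
\end{equation}
and the fact that $T$ is skew-symmetric with respect to the bilinear $L^2$
pairing. They also show that for $d \geq 3$ no operator $a \cdot \nabla$,
$a \in \bbC^d$, factorizes the Laplacian, and they leave open whether $T$ has a
substitute for $d \geq 3$ and odd $k \geq 3$.

We provide two substitutes, both of which exploit symmetries of $\Omega$. The
first is a Dirac-type operator acting on differential forms of even and odd
degree,
\begin{equation}
D = \begin{pmatrix} 0 & A^* \\ A & 0 \end{pmatrix}, \quad
A^* A = -\Delta, \quad A A^* = -\Delta.  \label{1.5}
\end{equation}
If \eqref{1.3} fails, then $A$ induces an isomorphism between two
finite-dimensional spaces. The equivariant Witten index of this isomorphism
must vanish, and it can be computed explicitly. The second substitute is a
scalar operator in which reflections take the place of Dirac matrices. For
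bounded open sets $\Omega \subset \bbR^d$, $d \geq 3$, we obtain the following
results. \\[2mm]
$\bullet$ Inequality \eqref{1.3} holds for \emph{all odd} $k$ if $d=3$ and
$\Omega$ has an orientation-reversing symmetry. For arbitrary $d$ it holds for
all odd $k$ if $\Omega$ has a center of symmetry, or $d-2$ mutually orthogonal
hyperplanes of symmetry (Theorem \ref{t4.2}). \\[2mm]
$\bullet$ Inequality \eqref{1.3} holds for \emph{all} $k$ if $\Omega$ is a
circular domain in $\bbC^n$, a domain of multiple revolution, or an oblate body
of revolution (Theorems \ref{t4.4} and \ref{t4.6}). \\[2mm]
$\bullet$ Without any symmetry, $\Lambda_k$ is at least the $k$th Dirichlet
eigenvalue under the constraint of zero mean, a number between $\lambda_k$ and
$\lambda_{k+1}$ (Corollary \ref{c3.2}).

\medskip

These results fall short of the full conjecture. We do not prove \eqref{1.3}
for general domains, and we do not treat the even indices in the plane. Remark
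\ref{r4.7} identifies where the method stops.

Some comments on earlier work are in order. The case $k=1$ is due to Payne
\cite{Pa55}, with a correction by Friedlander \cite{Fr04}, and it holds in
every dimension (see \cite{LP26}). Symmetry already appears in \cite{Fr04},
where $\lambda_3 \leq \Lambda_1$ is obtained for planar domains invariant under
a quarter turn. The unshifted inequality $\lambda_k < \Lambda_k$ is discussed
by Kelliher \cite{Ke10} and, for arbitrary bounded open sets, in \cite{LP26}.
Since the $\Lambda_k$ are the positive eigenvalues of the Krein--von Neumann
Laplacian \cite{AGMST10}, \eqref{1.3} compares the two extremal nonnegative
extensions of one symmetric operator; for a reformulation on the boundary see
\cite{Fr21}. The inequality is nevertheless not a fact of abstract extension
theory. It fails at even indices on an interval \cite{BLPS21} and on certain
flat cylinders \cite{BL26}, \cite{LP26}. For $d \geq 3$ we know of no earlier
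proof of \eqref{1.3} for all $k$, or for all odd $k$, except where variables
can be separated.

Several of our tools are borrowed. Rohleder \cite{Ro25} used vector-valued
trial functions to compare Neumann and Dirichlet eigenvalues. The trace
identity in Section \ref{s3} is a finite-dimensional form of the index
arguments of Atiyah and Bott \cite{AB68} and Witten \cite{Wi82}. Supercharges
containing reflections occur in \cite{PVZ11}, and the device which makes our
operators anticommute is that of Jordan and Wigner \cite{JW28}. The ladder
operators of Section \ref{s4} are those of Infeld and Hull \cite{IH51}.

Section \ref{s2} collects the variational facts we need. Section \ref{s3}
introduces the two square roots of $-\Delta$ and derives the corresponding
inequalities between counting functions. Section \ref{s4} deduces the results
listed above; for oblate bodies this requires a further factorization, in the
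polar angle, which orders the Dirichlet levels of neighboring angular momenta.
Appendix \ref{sA} records the classical identities behind the factorizations.

We close with our notation. Scalar products are linear in the second argument,
and $\|\cdot\|$ is the $L^2$ norm. Elements of $H_0^j(\Omega)$, $j=1,2$, are
extended by zero to $\bbR^d$. If $\cK$ is a finite-dimensional Hilbert space,
then $L^2 \otimes \cK$ is the space of $\cK$-valued functions, on which scalar
operators and forms act componentwise. Eigenvalues are repeated according to
multiplicity, $I_d$ is the $d \times d$ unit matrix, and
$\bbN_0 = \bbN \cup \{0\}$.

\section{Negative Subspaces for the Dirichlet and Buckling Problems} \label{s2}

This section prepares the ground by recasting \eqref{1.3} as a comparison of
two finite-dimensional spaces. The following assumption is used throughout.

\begin{hypothesis} \label{h2.1}
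Let $\Omega \subset \bbR^d$, $d \geq 3$, be nonempty, bounded, and open, with
centroid at the origin.
\end{hypothesis}

The condition on the centroid is only a normalization. It ensures that every
isometry preserving $\Omega$ lies in the group
\begin{equation}
G(\Omega) = \{g \in O(d) \,|\, g \Omega = \Omega\},
\end{equation}
which is closed because $\bbR^d \backslash \Omega$ is closed. This group acts
on functions by $U_g f = f \circ g^{-1}$.

For $t>0$ we introduce the form
\begin{equation}
q_t(f,h) = (\nabla f, \nabla h) - t (f,h), \quad q_t[f] = q_t(f,f), \quad
f,h \in H^1(\bbR^d).
\end{equation}
Let $\cF_t$ be the complex span of the eigenfunctions of \eqref{1.1} with
eigenvalue less than $t$, and let $P_t$ be the orthogonal projection onto
$\cF_t$ in $L^2(\Omega)$. Let $\cE_t$ be the complex span of the (weak)
eigenfunctions of \eqref{1.2} with eigenvalue less than $t$. Both spaces are
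finite-dimensional, since the embeddings
$H_0^2(\Omega) \hookrightarrow H_0^1(\Omega) \hookrightarrow L^2(\Omega)$ are
compact. Both are invariant under complex conjugation and under $U_g$,
$g \in G(\Omega)$, and $P_t$ commutes with these $U_g$. Expansion in
eigenfunctions gives
\begin{align}
& q_t[f] \geq 0 \, \text{ if } \, f \in H_0^1(\Omega) \otimes \cK
\, \text{ and } \, P_t f = 0,  \label{2.3} \\
& \|\Delta u\|^2 < t \|\nabla u\|^2 \, \text{ if } \,
0 \neq u \in \cE_t \otimes \cK.  \label{2.4}
\end{align}

We call a linear map $T$ of $C_0^\infty(\Omega) \otimes \cK$ into itself a
\emph{square root of $-\Delta$} if it commutes with $\Delta$ and
$\|Tu\| = \|\nabla u\|$ for all $u$. By polarization,
\begin{equation}
\|\nabla Tu\|^2 = (Tu, T(-\Delta u)) = (\nabla u, \nabla (-\Delta u))
= \|\Delta u\|^2.
\end{equation}
Thus $T$ extends by continuity to a map
$H_0^2(\Omega) \otimes \cK \to H_0^1(\Omega) \otimes \cK$ satisfying
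\begin{equation}
q_t[Tu] = \|\Delta u\|^2 - t \|\nabla u\|^2.  \label{2.6}
\end{equation}
For the operator \eqref{1.4} the next lemma is contained in \cite{LP26}, and
the proof is the same in general.

\begin{lemma} \label{l2.2}
Assume Hypothesis \ref{h2.1}, let $t>0$, and let $T$ be a square root of
$-\Delta$. Then
\begin{equation}
q_t[u] < 0 \, \text{ and } \, q_t[Tu] < 0 \, \text{ for } \,
0 \neq u \in \cE_t \otimes \cK.  \label{2.7}
\end{equation}
In particular, $P_t$ and $P_t T$ are injective on $\cE_t \otimes \cK$.
\end{lemma}
\begin{proof}
By \eqref{2.4},
$\|\nabla u\|^2 \leq \|\Delta u\| \, \|u\| < t^{1/2} \|\nabla u\| \, \|u\|$,
which gives the first inequality. The second follows from \eqref{2.4} and
\eqref{2.6}. Injectivity then follows from \eqref{2.3}.
\end{proof}

Hence the integer
\begin{equation}
\delta(t) = \dim (\cF_t) - \dim (\cE_t)
\end{equation}
is nonnegative. A counterexample to \eqref{1.3} forces it to vanish at a value
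of $t$ for which $\cF_t \neq \{0\}$.

\begin{lemma} \label{l2.3}
Assume Hypothesis \ref{h2.1}, and suppose that $\lambda_{k+1} > \Lambda_k$ for
some $k \in \bbN$. Then, for $t = \lambda_{k+1}$,
\begin{equation}
\delta(t) = 0, \quad \dim (\cE_t) = \dim (\cF_t) = k.  \label{2.9}
\end{equation}
\end{lemma}
\begin{proof}
One has $k \leq \dim (\cE_t) \leq \dim (\cF_t) \leq k$.
\end{proof}

\section{Supersymmetry and the Difference of the Counting Functions} \label{s3}

We now come to the core of the paper, namely two lower bounds for $\delta(t)$.

Let $\cK = \cK_+ \oplus \cK_-$ be the exterior algebra of $\bbC^d$, split into
its parts of even and odd degree. Let $\gamma(v)$, $v \in \bbR^d$, and
$\hat g$, $g \in O(d)$, be the operators on $\cK$ described in Lemma
\ref{lA.1}. With $e_1, \dots, e_d$ the standard basis of $\bbR^d$, put
\begin{equation}
D = -i \sum_{j=1}^d \gamma(e_j) \partial_j
= \begin{pmatrix} 0 & A^* \\ A & 0 \end{pmatrix}.
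\end{equation}
Here the blocks refer to $\cK_+ \oplus \cK_-$, and $A^*$ is the formal adjoint
of $A$. The operator $D$ is formally self-adjoint, and $D^2 = -\Delta$ by
\eqref{A.1}. Therefore $D$ is a square root of $-\Delta$. Moreover,
$U_g (v \cdot \nabla) U_g^{-1} = (gv) \cdot \nabla$ and \eqref{A.2} imply
\begin{equation}
(U_g \otimes \hat g) D = D (U_g \otimes \hat g), \quad g \in G(\Omega).
\label{3.2}
\end{equation}

\begin{theorem} \label{t3.1}
Assume Hypothesis \ref{h2.1}. Then, for all $t>0$ and $g \in G(\Omega)$,
\begin{equation}
\delta(t) \geq 2^{-d} \big|\det (I_d - g)\big| \,
\big|\tr (U_g|_{\cF_t})\big|.  \label{3.3}
\end{equation}
\end{theorem}
\begin{proof}
We use the following observation twice. Let $V_1$, $V_2$ be unitary operators
on finite-dimensional Hilbert spaces $X_1$, $X_2$, and let
$J \colon X_1 \to X_2$ be injective with $J V_1 = V_2 J$. The range of $J$ is
invariant under $V_2$, and the restriction of $V_2$ to it is similar to $V_1$.
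On the orthogonal complement of this range $V_2$ is unitary. Consequently,
\begin{equation}
|\tr (V_2) - \tr (V_1)| \leq \dim (X_2) - \dim (X_1).  \label{3.4}
\end{equation}

Write $\chi_{\cE}$, $\chi_{\cF}$ for the traces of $U_g$ on $\cE_t$, $\cF_t$,
and $\chi_\pm$ for the traces of $\hat g$ on $\cK_\pm$. By Lemma \ref{l2.2} and
\eqref{3.2}, the maps
\begin{equation}
P_t \colon \cE_t \to \cF_t, \qquad
P_t A \colon \cE_t \otimes \cK_+ \to \cF_t \otimes \cK_-
\end{equation}
are injective and intertwine the actions of $g$. Since
$\dim (\cK_\pm) = 2^{d-1}$, \eqref{3.4} yields
\begin{equation}
|\chi_{\cF} - \chi_{\cE}| \leq \delta(t), \qquad
|\chi_{\cF} \chi_- - \chi_{\cE} \chi_+| \leq 2^{d-1} \delta(t).  \label{3.6}
\end{equation}
By \eqref{A.3},
\begin{equation}
\det (I_d - g) \, \chi_{\cF} = (\chi_+ - \chi_-) \chi_{\cF}
= (\chi_{\cF} - \chi_{\cE}) \chi_+ - (\chi_{\cF} \chi_- - \chi_{\cE} \chi_+).
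\end{equation}
Now \eqref{3.6} and $|\chi_+| \leq 2^{d-1}$ give \eqref{3.3}.
\end{proof}

If $\Omega = -\Omega$ and $g = -I_d$, then \eqref{3.3} says that $\delta(t)$ is
at least the absolute difference between the numbers of even and odd Dirichlet
eigenfunctions below $t$.

The operator $D$ also gives some information when $G(\Omega)$ is trivial. Let
$\tau_1 \leq \tau_2 \leq \cdots$ be the min-max values of
$\|\nabla f\|^2 / \|f\|^2$ on
\begin{equation}
Z = \bigg\{f \in H_0^1(\Omega) \,\bigg|\, \int_\Omega f \, dx = 0\bigg\}.
\end{equation}
These are the twisted eigenvalues of Barbosa and B\'erard \cite{BB00}. Since
$Z$ has codimension one, $\lambda_k \leq \tau_k \leq \lambda_{k+1}$. Lemma
\ref{l2.2} has the following consequence.

\begin{corollary} \label{c3.2}
Assume Hypothesis \ref{h2.1}. Then $\tau_k \leq \Lambda_k$ for all
$k \in \bbN$.
\end{corollary}
\begin{proof}
Let $t > \Lambda_k$. Derivatives of functions in $H_0^2(\Omega)$ have mean
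zero. By \eqref{2.7}, $D(\cE_t \otimes \cK)$ is therefore a subspace of
$Z \otimes \cK$, of dimension at least $2^d k$, on which $q_t$ is negative
definite. The largest possible dimension of such a subspace is
$2^d \, \#\{j \,|\, \tau_j < t\}$. Hence $\tau_k < t$, and one lets
$t \downarrow \Lambda_k$.
\end{proof}

Inequality \eqref{3.3} is empty if $g$ fixes a nonzero vector, for instance if
$g$ is a reflection. Reflections can instead be built into the square root
itself. Let $R_j$ be the operator which replaces $x_j$ by $-x_j$ in the
argument of a function, and put
\begin{equation}
T = \partial_1 + i \sum_{j=2}^d M_j, \quad
M_j = R_{j+1} \cdots R_d \, \partial_j, \quad 2 \leq j \leq d,  \label{3.9}
\end{equation}
where $M_d = \partial_d$. For $d=3$ this reads
$T = \partial_1 + i (R_3 \partial_2 + \partial_3)$.

\begin{theorem} \label{t3.3}
Assume Hypothesis \ref{h2.1}, and suppose that $\Omega$ is invariant under each
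of the reflections $x_j \mapsto -x_j$, $3 \leq j \leq d$. If $t>0$ and
$\dim (\cE_t)$ is odd, then $\delta(t) \geq 1$.
\end{theorem}
\begin{proof}
Only $R_3, \dots, R_d$ occur in \eqref{3.9}, so $T$ preserves
$C_0^\infty(\Omega)$. It also commutes with $\Delta$. The reflection $R_l$
anticommutes with $\partial_l$ and commutes with all other derivatives and
reflections. Hence each $M_j$ is real and formally skew-adjoint, commutes with
$\partial_1$, and satisfies $M_j^2 = \partial_j^2$. If $j<l$, then $M_j$
contains the factor $R_l$, whereas $M_l$ does not contain $R_j$. Thus
$M_j M_l = - M_l M_j$. With $M = \sum_{j=2}^d M_j$ one obtains
\begin{equation}
T^* T = (-\partial_1 + iM)(\partial_1 + iM) = - \partial_1^2 - M^2 = -\Delta,
\end{equation}
so $T$ is a square root of $-\Delta$ with $\cK = \bbC$. In addition,
\begin{equation}
\int_\Omega u \, (Tv) \, dx = - \int_\Omega (Tu) \, v \, dx, \quad
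u,v \in C_0^\infty(\Omega).  \label{3.11}
\end{equation}

From here on we follow \cite{LP26}. For $u,v \in C_0^\infty(\Omega)$, the
bilinear form
\begin{equation}
\sigma(u,v) = q_t(\overline{u}, Tv) = \int_\Omega u \, (-\Delta - t) Tv \, dx
\end{equation}
is skew-symmetric by \eqref{3.11}. By continuity,
$\sigma(u,v) = q_t(\overline{u}, Tv)$ remains skew-symmetric on
$H_0^2(\Omega)$. Its restriction to the odd-dimensional space $\cE_t$ is
therefore degenerate. Since $\cE_t$ is invariant under conjugation, there is
$0 \neq v \in \cE_t$ with $q_t(u,Tv) = 0$ for all $u \in \cE_t$. By
\eqref{2.7},
\begin{equation}
q_t[u + z Tv] = q_t[u] + |z|^2 q_t[Tv] < 0, \quad
(0,0) \neq (u,z) \in \cE_t \times \bbC.
\end{equation}
By \eqref{2.3}, the map $(u,z) \mapsto P_t(u + zTv)$ is an injection of
$\cE_t \times \bbC$ into $\cF_t$.
\end{proof}

\section{Applications to Payne's Conjecture} \label{s4}

In this last section we apply Theorems \ref{t3.1} and \ref{t3.3}, first to
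finite and then to continuous symmetry groups. Each proof of \eqref{1.3} below
is by contradiction. We suppose that $\lambda_{k+1} > \Lambda_k$ and put
$t = \lambda_{k+1}$. Lemma \ref{l2.3} and Theorem \ref{t3.1} then show that the
character $\chi(g) = \tr (U_g|_{\cF_t})$ satisfies
\begin{equation}
\chi(I_d) = k, \qquad \det (I_d - g) \, \chi(g) = 0, \quad g \in G(\Omega).
\label{4.1}
\end{equation}

\begin{corollary} \label{c4.1}
Assume Hypothesis \ref{h2.1}. \\
$(i)$ Suppose that $g \in G(\Omega)$ has order $p^a$, with $p$ prime and
$a \in \bbN$, and that $1$ is not an eigenvalue of $g$. Then \eqref{1.3} holds
for all $k$ not divisible by $p$. \\
$(ii)$ Suppose that a finite subgroup $\Gamma \subseteq G(\Omega)$ acts freely
on $\bbR^d \backslash \{0\}$. Then \eqref{1.3} holds for all $k$ not divisible
by $|\Gamma|$.
\end{corollary}
\begin{proof}
$(i)$ Let $\zeta = e^{2\pi i / p^a}$. The eigenvalues of $U_g$ on $\cF_t$ are
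powers of $\zeta$. Hence $\chi(g) = F(\zeta)$ for a polynomial $F$ with integer
coefficients and $F(1) = k$. By \eqref{4.1}, $F(\zeta) = 0$. Thus the
cyclotomic polynomial $\sum_{j=0}^{p-1} z^{j p^{a-1}}$ divides $F$ over the
integers. Setting $z=1$ shows that $p$ divides $k$.

$(ii)$ By \eqref{4.1}, $\chi$ vanishes on $\Gamma \backslash \{I_d\}$. The
projection $|\Gamma|^{-1} \sum_{g \in \Gamma} U_g$ on $\cF_t$ therefore has
trace $k/|\Gamma|$, and this must be an integer.
\end{proof}

For example, $(ii)$ applies to the cube in $\bbR^4$, with $\Gamma$ generated by
$(x_1,x_2,x_3,x_4) \mapsto (-x_4,x_1,x_2,x_3)$. It gives \eqref{1.3} for all
$k$ not divisible by $8$.

\begin{theorem} \label{t4.2}
Assume Hypothesis \ref{h2.1} and one of the following conditions: \\
$(i)$ $\Omega$ has a center of symmetry. \\
$(ii)$ $\Omega$ has $d-2$ mutually orthogonal hyperplanes of symmetry. \\
$(iii)$ $d=3$, and $\Omega$ is invariant under an orientation-reversing
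isometry. \\
Then $\lambda_{k+1} \leq \Lambda_k$ for all odd $k \in \bbN$.
\end{theorem}
\begin{proof}
Case $(i)$ is Corollary \ref{c4.1}\,$(i)$ with $g = -I_d$. Case $(ii)$ follows,
after a rotation of coordinates, from Lemma \ref{l2.3} and Theorem \ref{t3.3}.

In case $(iii)$ the isometry is $g = -h$, where $h$ is a rotation about some
axis. Suppose first that $g$ has infinite order. Then the powers of $g^2 = h^2$
are dense in the group of rotations about that axis. Since $G(\Omega)$ is
closed, it contains $h$, and hence $-I_3$. So $(i)$ applies.

If $g$ has finite order, we replace it by a suitable odd power and may assume
that its order is a power of $2$. It still reverses orientation, so its
eigenvalues are $-1$ and $e^{\pm i \alpha}$ for some $\alpha \in \bbR$. If
$e^{i\alpha} = 1$, then $g$ is a reflection in a plane and $(ii)$ applies.
Otherwise Corollary \ref{c4.1}\,$(i)$ applies with $p=2$.
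\end{proof}

Continuous symmetries give access to all even indices as well. When
$\Omega = -\Omega$, we write $\cF_t^\pm$ for the subspaces of $\cF_t$ on which
$f(-x) = \pm f(x)$.

\begin{lemma} \label{l4.3}
Assume Hypothesis \ref{h2.1}. Suppose that $\Omega = -\Omega$ and
$\delta(t) = 0$, and let $K$ be a closed connected subgroup of $G(\Omega)$.
Then the representations of $K$ on $\cF_t^+$ and $\cF_t^-$ are equivalent.
\end{lemma}
\begin{proof}
For $h \in K$ close to $I_d$ one has $\det (I_d + h) \neq 0$. Theorem
\ref{t3.1} with $g = -h$ then gives
\begin{equation}
0 = \tr (U_{-h}|_{\cF_t}) = \tr (U_h|_{\cF_t^+}) - \tr (U_h|_{\cF_t^-}).
\end{equation}
Characters of continuous finite-dimensional representations of a Lie group are
real analytic. As $K$ is connected, the two characters agree on all of $K$. As
$K$ is compact, the representations are equivalent.
\end{proof}

\begin{theorem} \label{t4.4}
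Assume Hypothesis \ref{h2.1} and one of the following conditions: \\
$(i)$ There is an invertible real skew-symmetric matrix $J$ with
$e^{sJ} \Omega = \Omega$ for all $s \in \bbR$. This includes all circular
domains, that is, $\Omega \subset \bbC^n$ with $e^{is} \Omega = \Omega$. \\
$(ii)$ $\Omega$ is a domain of multiple revolution, that is,
$\bbR^d = \bbR^{d_1} \times \cdots \times \bbR^{d_r}$ with all $d_j \geq 2$,
and $\Omega$ is invariant under $K = SO(d_1) \times \cdots \times SO(d_r)$. \\
Then $\lambda_{k+1} \leq \Lambda_k$ for all $k \in \bbN$.
\end{theorem}
\begin{proof}
$(i)$ For small $s \neq 0$ one has $\det (I_d - e^{sJ}) \neq 0$. Hence
$\chi(e^{sJ}) = 0$ by \eqref{4.1}. Letting $s \to 0$ gives $k=0$, a
contradiction.

$(ii)$ Each $SO(d_j)$ is transitive on spheres, so $\Omega = -\Omega$. For
$\ell \in \bbN_0^r$, let $\cH_\ell \subset L^2(\bbR^d)$ consist of the
functions which, for each $j$, are spherical harmonics of degree $\ell_j$ in
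the angular variable of $\bbR^{d_j}$. The space $L^2(\bbR^d)$ is the orthogonal
sum of the $\cH_\ell$. The Casimir operator of $SO(d_j)$ acts on $\cH_\ell$ as
$\ell_j (\ell_j + d_j - 2)$, so no irreducible representation of $K$ occurs in
two different spaces $\cH_\ell$. All functions in $\cH_\ell$ have parity
$(-1)^{\ell_1 + \cdots + \ell_r}$. Therefore $\cF_t^+$ and $\cF_t^-$ have no
irreducible constituent in common. By Lemma \ref{l4.3} both are zero, which
contradicts \eqref{2.9}.
\end{proof}

In $\bbR^3$, Theorem \ref{t4.4} covers only radial sets. We therefore turn to
bodies of revolution. We call $\Omega$ \emph{oblate} if
\begin{equation}
x \in \Omega, \quad |y| = |x|, \quad |y_d| \leq |x_d| \quad \text{imply}
\quad y \in \Omega.  \label{4.3}
\end{equation}
Such a set is invariant under $O(d-1)$, acting on $x' = (x_1,\dots,x_{d-1})$,
and under $x_d \mapsto -x_d$. For $\alpha > \beta > 0$, the following
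spheroids, lenses, and solid tori are oblate:
\begin{align}
\begin{split}
& \big\{\alpha^{-2} |x'|^2 + \beta^{-2} x_d^2 < 1\big\}, \qquad
\big\{|x'|^2 + (|x_d| + \beta)^2 < \alpha^2\big\}, \\
& \big\{(|x'| - \alpha)^2 + x_d^2 < \beta^2\big\}.
\end{split}
\end{align}
For the rest of this section, $\cH_\ell$, $\ell \in \bbN_0$, denotes the
subspace of $L^2(\bbR^d)$ of functions which are spherical harmonics of degree
$\ell$ in $\omega = x'/|x'|$.

\begin{lemma} \label{l4.5}
Assume Hypothesis \ref{h2.1} and \eqref{4.3}, and let $t>0$,
$\ell \in \bbN_0$. Suppose that $f \in H_0^1(\Omega) \cap \cH_\ell$ is odd in
$x_d$ and $q_t[f] < 0$. Then there is
$h \in H_0^1(\Omega) \cap \cH_{\ell+1}$ with $q_t[h] < 0$.
\end{lemma}
\begin{proof}
\emph{Step 1: A ground state.} Write
$x = (\rho \sin (\theta) \, \omega, \rho \cos (\theta))$, with $\rho > 0$ and
$0 < \theta < \pi$, and put
$d\nu = \rho^{d-1} \sin^{d-2} (\theta) \, d\rho \, d\theta$. Let $Y$ be a real
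normalized spherical harmonic of degree $\ell$ on $S^{d-2}$. The $x_d$-axis has
codimension at least two and hence is removable for $H^1$ functions. Thus
$a(\rho,\theta) Y(\omega)$ lies in $H^1(\bbR^d)$ exactly when $a$ is locally in
$H^1$, $a \in L^2(d\nu)$, and
\begin{equation}
\|\nabla (aY)\|^2 = \int \big(|\nabla a|^2 + W |a|^2\big) \, d\nu < \infty.
\label{4.5}
\end{equation}
Here
$|\nabla a|^2 = |\partial_\rho a|^2 + \rho^{-2} |\partial_\theta a|^2$ and
$W = \ell (\ell + d - 3) (\rho \sin (\theta))^{-2} \geq 0$.

Let $\cV$ be the real Hilbert space of such real-valued $a$ which are odd under
$\theta \mapsto \pi - \theta$, and let
$\cV_0 = \{a \in \cV \,|\, aY \in H_0^1(\Omega)\}$. Taking the component along
$Y$, the odd part, and the real part are bounded operations in $H^1(\bbR^d)$,
and they preserve the property of having compact support in $\Omega$. This has
two consequences. First, the $a \in \cV$ for which $aY$ has compact support in
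$\Omega$ are dense in $\cV_0$. Second, by expanding the real and imaginary
parts of $f$ in a real orthonormal basis of spherical harmonics, we may choose
$Y$ so that
\begin{equation}
\mu = \inf_{0 \neq a \in \cV_0} \frac{\|\nabla (aY)\|^2}{\|aY\|^2} < t.
\label{4.6}
\end{equation}

We order elements of $\cV$, and form their absolute values and minima, on the
half $\theta < \pi/2$, and extend the results as odd functions. This preserves
$\cV$, since the trace on $\theta = \pi/2$ vanishes. If $a \in \cV_0$ and
$0 \leq c \in \cV$, then $|a|$ and $\min (c,|a|)$ belong to $\cV_0$. Indeed,
this is clear when $aY$ has compact support in $\Omega$, and the general case
follows by approximation and weak compactness.

The infimum \eqref{4.6} is attained by compactness. Replacing a minimizer by
its absolute value, we fix from now on a minimizer $a \geq 0$. It satisfies
$q_\mu (cY, aY) = 0$ for all $c \in \cV_0$.

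\emph{Step 2: The ground state is a subsolution.} We claim that
\begin{equation}
q_\mu (cY, aY) \leq 0 \, \text{ whenever } \, 0 \leq c \in \cV.  \label{4.7}
\end{equation}
Put $c_j = \min (c, ja) \in \cV_0$, $j \in \bbN$. With all integrals restricted
to $\theta < \pi/2$, the equation $q_\mu (c_j Y, aY) = 0$ reads
\begin{equation}
\int_{\{c < ja\}} \nabla c \cdot \nabla a \, d\nu
+ \int (W - \mu) c_j a \, d\nu
= - j \int_{\{c \geq ja\}} |\nabla a|^2 \, d\nu \leq 0.
\end{equation}
As $j \to \infty$, the sets $\{c < ja\}$ increase to $\{a > 0\}$, and $c_j a$
increases to $ca$. Since $\nabla a = 0$ a.e.\ on $\{a = 0\}$, dominated
convergence gives \eqref{4.7}.

\emph{Step 3: Raising the angular momentum.} We use the notation of Lemma
\ref{lA.2}. Since $a$ is odd, $a = \sum_n a_n(\rho) \psi_{n,\ell}(\theta)$,
where $n$ runs through $\ell+1, \ell+3, \dots$. Define
\begin{equation}
b = \sum_n \kappa_n^{-1} a_n \psi_{n,\ell+1}, \qquad
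c = \sum_n \kappa_n^{-2} a_n \psi_{n,\ell}, \qquad h = b Y',  \label{4.9}
\end{equation}
where $Y'$ is a real normalized spherical harmonic of degree $\ell+1$ on
$S^{d-2}$. Then $b$ is even and $c$ is odd. Both $\psi_{n,\ell} Y$ and
$\psi_{n,\ell+1} Y'$ are normalized spherical harmonics of degree $n$ on
$S^{d-1}$, and $\kappa_n \geq 1$. Separation of variables therefore shows that
$0 \neq h \in H^1(\bbR^d)$, that $c \in \cV$, and that
\begin{align}
\begin{split}
q_\mu [h] &= \sum_n \kappa_n^{-2} \int_0^\infty \bigg(|a_n'|^2
+ \Big(\frac{n(n+d-2)}{\rho^2} - \mu\Big) |a_n|^2\bigg) \rho^{d-1} \, d\rho \\
&= q_\mu (cY, aY).  \label{4.10}
\end{split}
\end{align}

By \eqref{A.6}, for a.e.\ $\rho$ one has $A_\ell^* b = a$ and $A_\ell c = b$ in
the sense of distributions in $\theta$. Put $m = \ell + d - 2$. For
$0 < \theta < \pi/2$, solving these first-order equations gives
\begin{align}
b(\rho,\theta) &= \sin^{-m} (\theta) \int_0^\theta
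\sin^m (\vartheta) \, a(\rho,\vartheta) \, d\vartheta,  \label{4.11} \\
c(\rho,\theta) &= \sin^{\ell} (\theta) \int_\theta^{\pi/2}
\sin^{-\ell} (\vartheta) \, b(\rho,\vartheta) \, d\vartheta.  \label{4.12}
\end{align}
The constants of integration are determined as follows. By the Cauchy--Schwarz
inequality, the right-hand side of \eqref{4.11} is $O(\theta^{(3-d)/2})$ as
$\theta \downarrow 0$. It is thus square integrable with respect to
$\sin^{d-2} (\theta) \, d\theta$, whereas the homogeneous solution
$\sin^{-m} (\theta)$ is not, since $d \geq 3$. In \eqref{4.12} we used
$c(\rho,\pi/2) = 0$.

Since $a \geq 0$, \eqref{4.11} and \eqref{4.12} show that $c \geq 0$. Hence
$q_\mu [h] \leq 0$ by \eqref{4.7} and \eqref{4.10}, and so $q_t[h] < 0$.

\emph{Step 4: The boundary condition.} It remains to check that
$h \in H_0^1(\Omega)$. Formulas \eqref{4.9} and \eqref{4.11} apply to every
element of $\cV$ and define a bounded linear map $a \mapsto h$ from $\cV$ to
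$H^1(\bbR^d)$. By density it suffices to consider those $a$ for which
$C = \supp (aY)$ is a compact subset of $\Omega$. By \eqref{4.11} and the
evenness of $b$, the function $h$ then vanishes outside
\begin{equation}
\{y \in \bbR^d \,|\, |y| = |x| \text{ and } |y_d| \leq |x_d|
\text{ for some } x \in C\}.
\end{equation}
This set is compact, and it is contained in $\Omega$ by \eqref{4.3}. Therefore
$h \in H_0^1(\Omega)$.
\end{proof}

\begin{theorem} \label{t4.6}
Assume Hypothesis \ref{h2.1}, and suppose that $\Omega$ is oblate. Then
$\lambda_{k+1} \leq \Lambda_k$ for all $k \in \bbN$.
\end{theorem}
\begin{proof}
Suppose that \eqref{2.9} holds, and let $K = SO(d-1)$. As in the proof of
Theorem \ref{t4.4}, different spaces $\cH_\ell$ have no irreducible
representation of $K$ in common. Hence $P_t$ maps
$L^2(\Omega) \cap \cH_\ell$ into $\cH_\ell$, and $\cF_t$ is the sum of the
spaces $\cF_t \cap \cH_\ell$. Since $0 < \dim (\cF_t) < \infty$, there is a
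largest $\ell$ with $\cF_t \cap \cH_\ell \neq \{0\}$. By Lemma \ref{l4.3},
\begin{equation}
\dim (\cF_t^+ \cap \cH_\ell) = \dim (\cF_t^- \cap \cH_\ell) > 0.
\end{equation}
On $\cH_\ell$ one has $U_{-I_d} = (-1)^\ell R_d$. One of these two spaces
therefore contains a function $f \neq 0$ which is odd in $x_d$, and
$q_t[f] < 0$ because $f \in \cF_t$. Let $h$ be given by Lemma \ref{l4.5}. By
\eqref{2.3}, $0 \neq P_t h \in \cF_t \cap \cH_{\ell+1}$. This contradicts the
choice of $\ell$.
\end{proof}

\begin{remark} \label{r4.7}
We indicate why the argument does not reach general domains. Suppose that
\eqref{2.9} holds, and let $B_j$ be the matrix of $-q_t(u, -i \partial_j v)$ in
a real basis of $\cE_t$ which is orthonormal with respect to $-q_t$. The $B_j$
are self-adjoint with purely imaginary entries. As $\cE_t$ is a maximal
negative subspace for $q_t$ in $H_0^1(\Omega)$, \eqref{2.7} implies that
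$Q = \sum_j B_j \otimes \gamma(e_j)$ is invertible. Without symmetry this is no
contradiction. For even $k$ one may take $B_1$ invertible and all other $B_j$
zero. For $k=d=3$ one may take the spin-one matrices
$(B_j)_{ab} = -i \varepsilon_{jab}$, for which $Q$ has the eigenvalues
$\pm 1, \pm 2$. The latter example is covariant under all rotations, which
explains the role of orientation in Theorem \ref{t4.2}\,$(iii)$. We do not
claim that such matrices arise from a domain violating \eqref{1.3}.
\end{remark}

\appendix
\section{Two Classical Factorizations} \label{sA}

For the reader's convenience we state the standard identities used in Sections
\ref{s3} and \ref{s4}.

Let $\cK = \bigoplus_{p=0}^d \bigwedge^p \bbC^d$ with its usual scalar product,
and let $\cK_+$ and $\cK_-$ be the sums over even and odd $p$, respectively.
For $v \in \bbR^d$, let $\gamma(v)$ be the sum of exterior multiplication by
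$v$ and its adjoint. For $g \in O(d)$, let $\hat g = \bigoplus_p \bigwedge^p g$.

\begin{lemma}[cf.\ {\cite[Ch.\ I]{LM89}}] \label{lA.1}
One has $\dim (\cK_\pm) = 2^{d-1}$. The operators $\gamma(v)$ are self-adjoint
and map $\cK_\pm$ into $\cK_\mp$. The operators $\hat g$ are unitary and
preserve $\cK_\pm$. Moreover,
\begin{align}
& \gamma(v) \gamma(w) + \gamma(w) \gamma(v) = 2 \, v \cdot w,  \label{A.1} \\
& \hat g \, \gamma(v) \, \hat g^{-1} = \gamma(gv),  \label{A.2} \\
& \tr (\hat g|_{\cK_+}) - \tr (\hat g|_{\cK_-}) = \det (I_d - g).  \label{A.3}
\end{align}
\end{lemma}

Identity \eqref{A.3} expresses the fact that the trace of $\bigwedge^p g$ is
the $p$th elementary symmetric function of the eigenvalues of $g$.

Next, let $d \geq 3$ and $\ell \in \bbN_0$. The differential expressions
\begin{equation}
A_\ell = - \frac{d}{d\theta} + \ell \cot (\theta), \qquad
A_\ell^* = \frac{d}{d\theta} + (\ell + d - 2) \cot (\theta)
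\end{equation}
are formally adjoint in $L^2((0,\pi); \sin^{d-2} (\theta) \, d\theta)$. For
$n \geq \ell$, let $\psi_{n,\ell}$ be the positive multiple of
\begin{equation}
\sin^\ell (\theta) \, C_{n-\ell}^{(\ell + (d-2)/2)} (\cos (\theta))
\end{equation}
which has norm one in this space. Here $C_j^{(\alpha)}$ is the Gegenbauer
polynomial.

\begin{lemma}[cf.\ {\cite[Ch.\ 1]{DX13}}, \cite{IH51}] \label{lA.2}
$(i)$ The functions $\psi_{n,\ell}$, $n \geq \ell$, form an orthonormal basis,
and $\psi_{n,\ell}(\pi - \theta) = (-1)^{n-\ell} \psi_{n,\ell}(\theta)$. \\
$(ii)$ If $Y$ is a normalized spherical harmonic of degree $\ell$ on $S^{d-2}$,
then $\psi_{n,\ell}(\theta) Y(\omega)$ is a normalized spherical harmonic of
degree $n$ on $S^{d-1}$. \\
$(iii)$ For $n \geq \ell+1$ and $\kappa_n = [(n-\ell)(n+\ell+d-2)]^{1/2}$,
\begin{equation}
A_\ell \psi_{n,\ell} = \kappa_n \psi_{n,\ell+1}, \qquad
A_\ell^* \psi_{n,\ell+1} = \kappa_n \psi_{n,\ell}.  \label{A.6}
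\end{equation}
\end{lemma}

Item $(iii)$ can be checked as follows. The operator $A_\ell$ maps
$\sin^\ell (\theta) \, p(\cos (\theta))$ to
$\sin^{\ell+1} (\theta) \, p'(\cos (\theta))$, and
$\big(C_j^{(\alpha)}\big)' = 2 \alpha \, C_{j-1}^{(\alpha+1)}$. Thus
$A_\ell \psi_{n,\ell}$ is a positive multiple of $\psi_{n,\ell+1}$. On the
other hand,
\begin{equation}
A_\ell^* A_\ell = - \frac{d^2}{d\theta^2}
- (d-2) \cot (\theta) \frac{d}{d\theta}
+ \frac{\ell (\ell + d - 3)}{\sin^2 (\theta)} - \ell (\ell + d - 2),
\end{equation}
so $(ii)$ gives $A_\ell^* A_\ell \psi_{n,\ell} = \kappa_n^2 \psi_{n,\ell}$. An
integration by parts shows that the multiple equals $\kappa_n$, and both
identities in \eqref{A.6} follow.

\begin{thebibliography}{99}

\bibitem{AGMST10} M.\ S.\ Ashbaugh, F.\ Gesztesy, M.\ Mitrea, R.\ Shterenberg,
and G.\ Teschl, {\it The Krein--von Neumann extension and its connection to an
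abstract buckling problem}, Math. Nachr. {\bf 283}, 165--179 (2010).

\bibitem{AB68} M.\ F.\ Atiyah and R.\ Bott, {\it A Lefschetz fixed point
formula for elliptic complexes: II. Applications}, Ann. of Math. {\bf 88},
451--491 (1968).

\bibitem{BB00} L.\ Barbosa and P.\ B\'erard, {\it Eigenvalue and ``twisted''
eigenvalue problems, applications to CMC surfaces}, J. Math. Pures Appl.
{\bf 79}, 427--450 (2000).

\bibitem{BL26} D.\ Buoso and V.\ Lotoreichik, {\it A note on the failure of
Payne's inequality on manifolds with boundary}, arXiv:2610.20097.

\bibitem{BLPS21} D.\ Buoso, P.\ Luzzini, L.\ Provenzano, and J.\ Stubbe,
{\it On the spectral asymptotics for the buckling problem}, J. Math. Phys.
{\bf 62}, 121501 (2021).

\bibitem{DX13} F.\ Dai and Y.\ Xu, {\it Approximation Theory and Harmonic
Analysis on Spheres and Balls}, Springer, New York, 2013.

\bibitem{Fr04} L.\ Friedlander, {\it Remarks on the membrane and buckling
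eigenvalues for planar domains}, Mosc. Math. J. {\bf 4}, 369--375 (2004).

\bibitem{Fr21} L.\ Friedlander, {\it On the paper ``The Payne conjecture for
Dirichlet and buckling eigenvalues'', by Genqian Liu}, arXiv:2109.08821.

\bibitem{IH51} L.\ Infeld and T.\ E.\ Hull, {\it The factorization method},
Rev. Mod. Phys. {\bf 23}, 21--68 (1951).

\bibitem{JW28} P.\ Jordan and E.\ Wigner, {\it \"Uber das Paulische
\"Aquivalenzverbot}, Z. Phys. {\bf 47}, 631--651 (1928).

\bibitem{Ke10} J.\ P.\ Kelliher, {\it Eigenvalues of the Stokes operator versus
the Dirichlet Laplacian in the plane}, Pacific J. Math. {\bf 244}, 99--132
(2010).

\bibitem{LM89} H.\ B.\ Lawson and M.-L.\ Michelsohn, {\it Spin Geometry},
Princeton Univ. Press, Princeton, 1989.

\bibitem{LP26} M.\ Levitin and I.\ Polterovich, {\it Payne's conjecture for
buckling eigenvalues of odd index}, arXiv:2609.12235.

\bibitem{Pa55} L.\ E.\ Payne, {\it Inequalities for eigenvalues of membranes
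and plates}, J. Rational Mech. Anal. {\bf 4}, 517--529 (1955).

\bibitem{PVZ11} S.\ Post, L.\ Vinet, and A.\ Zhedanov, {\it Supersymmetric
quantum mechanics with reflections}, J. Phys. A {\bf 44}, 435301 (2011).

\bibitem{Ro25} J.\ Rohleder, {\it Inequalities between Neumann and Dirichlet
Laplacian eigenvalues on planar domains}, Math. Ann. (2025).

\bibitem{Wi82} E.\ Witten, {\it Constraints on supersymmetry breaking}, Nuclear
Phys. B {\bf 202}, 253--316 (1982).

\end{thebibliography}

\end{document}
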